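\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\d{{\rm d}}\def\Ent{{\rm Ent}}\def\ex{{\rm ex}}\def\div{{\rm div}\,}
\def\vv{\varepsilon}

\title{\bf Entropy-Cost Inequalities and Uniqueness for the Coulomb McKean-Vlasov SDE with Point Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the McKean-Vlasov SDE on $\R^3$ with repulsive Coulomb interaction when the initial distribution has atoms. Such data have infinite energy and are supercritical for the scaling of the equation. We prove that the entropy-cost inequality between an arbitrary initial distribution and a Dirac measure holds with the optimal constant of the heat semigroup. We then prove weak uniqueness, time-uniform Wasserstein stability and a H\"older entropy-cost inequality for a class of initial distributions which contains all subcritical data, all empirical measures and almost every sample of a Dirichlet process with bounded base density. For data in this class with an atom, no strong solution exists. The key point is that an exploding point charge stretches distances no faster than it grows, so that any polynomial gain at small times forces uniqueness.
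\end{abstract}

\section{Introduction}

Write $\mathscr P$ for the probability measures on $\R^3$, and let $K(x):=\frac{x}{4\pi|x|^3}$ be the Coulomb kernel, so that $\div K=\delta_0$. We consider
\begin{equation}\label{E}
\d X_t=u_t(X_t)\,\d t+\sqrt2\,\d W_t,\qquad u_t:=K*\rho_t,\quad \rho_t:=\mathscr L_{X_t},
\end{equation}
where $W$ is a Brownian motion on $\R^3$. A measure and its density are denoted by the same letter. The marginals solve
\begin{equation}\label{FP}
\partial_t\rho=\Delta\rho-\div(\rho\,K*\rho).
\end{equation}

Huang, Ren and Wang \cite{HRW} studied well-posedness for SDEs with singular interactions of this type. They also studied the entropy-cost inequality, which bounds the relative entropy $\Ent$ of two solutions by the Wasserstein distance $\W_2$ of their initial distributions. For the Coulomb kernel, their initial distributions $\gamma$ have densities and satisfy
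\begin{equation}\label{sub}
\gamma(B(x,r))\le Cr^{\alpha}\quad\text{for some }\alpha>1,
\end{equation}
where $B(x,r)$ is the closed ball. The threshold $\alpha=1$ comes from scaling: \eqref{FP} is invariant under $\rho\mapsto\lambda^2\rho(\lambda^2t,\lambda x)$, which preserves $\sup_{x,r}\gamma(B(x,r))/r$. Under \eqref{sub}, the drift is a perturbation of the noise at small times.

The most basic initial datum of electrostatics, a collection of point charges, lies at the opposite extreme $\alpha=0$. Repulsion spreads a point charge over a distance of order $t^{1/3}$, while the noise spreads it only over $t^{1/2}$. The drift is of order $t^{-2/3}$, which is not square integrable, and its Lipschitz constant is of order $1/t$. So Girsanov's theorem, Picard iteration and Gronwall's lemma all fail at $t=0$.

The purpose of this paper is to prove uniqueness and entropy-cost inequalities for such data. We use a notion of solution which imposes no growth condition as $t\to0$.

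\begin{defn}
A \emph{solution} of \eqref{E} with initial distribution $\nu\in\mathscr P$ is a continuous adapted process $(X_t)_{t\ge0}$, together with a Brownian motion $W$ on a filtered probability space, such that $\mathscr L_{X_0}=\nu$ and, for all $0<s<t$,
$$\sup_{r\in[s,t]}\big\||K|*\rho_r\big\|_\infty<\infty,\qquad X_t=X_s+\int_s^tu_r(X_r)\,\d r+\sqrt2\,(W_t-W_s).$$
It is \emph{strong} if $X$ is adapted to the usual augmentation of the filtration generated by $X_0$ and $W$. When all solutions with initial distribution $\nu$ have the same law, we write $P_t^*\nu:=\rho_t$.
\end{defn}

Section 2 contains the results and examples. The two theorems are proved in Sections 3 and 4. Auxiliary facts on Fokker-Planck equations and couplings are collected in Section 5.

\section{Main results and examples}

For a signed measure $g$, let
$$\mathscr E(g):=\iint\frac{g(\d x)\,g(\d y)}{4\pi|x-y|}=\|K*g\|_{L^2}^2 .$$
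The first result needs no assumption on the initial distribution.

\begin{thm}\label{T1}
Let $\nu\in\mathscr P$.
\begin{enumerate}
\item[$(1)$] The SDE \eqref{E} has a solution with initial distribution $\nu$. Every solution satisfies $\rho_t\le t^{-1}\land(4\pi t)^{-3/2}$.
\item[$(2)$] For $x\in\R^3$, the solution with initial distribution $\delta_x$ is unique in law. Every solution with initial distribution $\nu$ satisfies
\begin{equation}\label{sharp}
\Ent(\rho_t|P_t^*\delta_x)+\frac12\mathscr E(\rho_t-P_t^*\delta_x)\le\frac{\W_2(\nu,\delta_x)^2}{4t},\qquad t>0.
\end{equation}
For each $t$ the constant $\frac1{4t}$ is optimal, even without the energy term.
\end{enumerate}
\end{thm}

To treat more general reference data, we measure the mass of a ball $B$ after removing its heaviest atom:
$$\ex_\gamma(B):=\gamma(B)-\max_{x\in B}\gamma(\{x\}).$$

\begin{enumerate}
\item[{\bf(A)}] There exist $\Lambda\ge1$, $\alpha>1$ and $\beta>\frac52$ such that for all $r>0$:
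\item[$(A_1)$] $\ex_\gamma(B(x,r))\le\Lambda r^\alpha$ for every $x\in\R^3$;
\item[$(A_2)$] $\ex_\gamma(B(x,r))\le\Lambda r^\beta$ for every atom $x$ of $\gamma$.
\end{enumerate}

\begin{thm}\label{T2}
Let $\gamma\in\mathscr P$ satisfy {\bf(A)}.
\begin{enumerate}
\item[$(1)$] The solution of \eqref{E} with initial distribution $\gamma$ is unique in law.
\item[$(2)$] There exist $C>0$ and $\theta\in(0,1)$, depending only on $(\Lambda,\alpha,\beta)$, with the following property. For any $\nu\in\mathscr P$, any solution with initial distribution $\nu$, and $\vv:=\W_2(\nu,\gamma)$,
\begin{equation}\label{main}
\W_2(\rho_t,P_t^*\gamma)^2+t\,\Ent(\rho_t|P_t^*\gamma)\le C(\vv^{2\theta}+\vv^2),\qquad t>0.
\end{equation}
\item[$(3)$] Let $\gamma=\sum_{i=1}^nm_i\delta_{x_i}$ with $m_i>0$ and distinct $x_i$. There exists $C_\gamma>0$ such that for any $\nu=\sum_{i=1}^nm_i\delta_{y_i}$,
\begin{equation}\label{lip}
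\W_2(P_t^*\nu,P_t^*\gamma)^2+t\,\Ent(P_t^*\nu|P_t^*\gamma)\le C_\gamma\sum_{i=1}^nm_i|x_i-y_i|^2,\qquad t>0.
\end{equation}
\item[$(4)$] If $\gamma$ has an atom, then no solution with initial distribution $\gamma$ is strong.
\end{enumerate}
\end{thm}

For $m_i=\frac1n$, minimizing \eqref{lip} over the labelling of the $y_i$ gives the entropy-cost inequality in its usual form, $\Ent(P_t^*\nu|P_t^*\gamma)\le\frac{C_\gamma}{t}\W_2(\nu,\gamma)^2$.

\paragraph{Remark 2.1.} We compare these theorems with earlier work.
\begin{enumerate}
\item[(1)] The well-posedness theorem of \cite{HRW} applies to \eqref{E} for initial distributions in the spaces $\mathscr P_{p*}$ with $p<3$. These satisfy \eqref{sub} with $\alpha=3/p$, and hence {\bf(A)}. The entropy-cost theorem of \cite{HRW} is stated for kernels locally in $L^k$ with $k>d/2$, whereas here $K\in L^k_{loc}$ only for $k<3/2$. See \cite{HRW2} for distributional kernels. Those papers allow much more general coefficients than \eqref{E}; we use the repulsive Coulomb structure throughout.
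\item[(2)] The PDE theory of \eqref{FP} and of its attractive version gives uniqueness for subcritical data, for data in $L^{3/2}$, and for small data in critical Morrey spaces, see \cite{B,KO,LR}. To our knowledge, uniqueness in $\R^3$ was not known for data with atoms. In the plane atoms are only critical, and uniqueness for measure data was proved in \cite{GG} for the Navier-Stokes equation and in \cite{BM} for the Keller-Segel equation.
\item[(3)] Several ingredients are borrowed. The bound $\rho_t\le1/t$ is known from the equation without noise \cite{LZ,SV}, whose expanding balls are studied in \cite{BLL}. Lemma \ref{comp} is a symmetrization principle of the type in \cite{DNR}. Playing symmetrization against the second moment is the idea by which Gallagher, Gallay and Lions \cite{GGL} proved uniqueness for a single planar vortex; \eqref{sharp} is a sharp quantitative form of it for the Coulomb kernel. Lemma \ref{coup}(3) uses coupling by change of measure \cite{W}.
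\end{enumerate}

\paragraph{Remark 2.2.} We do not prove uniqueness for every $\gamma\in\mathscr P$. For instance, self-similar Cantor measures of dimension less than one do not satisfy {\bf(A)}. We also do not know whether \eqref{main} holds with $\theta=1$.

\paragraph{Example 2.1.} Let $\gamma=\sum_{i=1}^nm_i\delta_{x_i}+\sigma$, where $\sigma$ satisfies \eqref{sub}. For example, $\sigma$ may have a density in $L^p$ with $p>\frac32$, or be a bounded charge on a smooth compact surface. Then $(A_1)$ holds. Condition $(A_2)$ holds if $\sigma$ has an $L^p$ density with $p>6$ near each $x_i$. For any fixed $\sigma$ it also holds, with $\beta=3$, for Lebesgue almost every $(x_1,\dots,x_n)$, since the maximal function of $\sigma$ is finite almost everywhere.

\paragraph{Example 2.2.} Let $\gamma=\sum_{k\ge1}m_k\delta_{Z_k}$, where $m_k=O(k^{-3})$ and the $Z_k$ are i.i.d. with a bounded density. The atoms may be dense in $\R^3$. By the Borel-Cantelli lemma, almost surely there is $c>0$ such that $|Z_j-Z_k|\ge ck^{-3/4}$ for all $j<k$. So all atoms but one in a ball of radius $r$ have index at least $c'r^{-4/3}$, and {\bf(A)} holds with $\alpha=\beta=\frac83$. The stick-breaking weights of a Dirichlet process \cite{S} decay exponentially almost surely. Hence Theorem \ref{T2} applies to almost every sample of such a process, provided its base measure has a bounded density.

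\section{Proof of Theorem \ref{T1}}

Splitting the convolution at radius $(mt)^{1/3}$, we see that a density $0\le g\le1/t$ of mass $m$ satisfies
\begin{equation}\label{field}
\big\||K|*g\big\|_\infty\le2m^{1/3}t^{-2/3}.
\end{equation}

\begin{lem}\label{ex}
Every solution satisfies $\rho_t\le1/t$ and
\begin{equation}\label{disp}
|X_t-X_0-\sqrt2\,W_t|\le6t^{1/3}.
\end{equation}
A solution exists for every $\nu\in\mathscr P$. For $\nu=\delta_0$ there is one with radial marginals.
\end{lem}

\begin{proof}
By Section 5.1, $\rho$ is regular for $t>0$. For $q\ge2$ let $y:=(\int\rho_t^q)^{1/(q-1)}$. Since $\div u=\rho$, integration by parts and Jensen's inequality give
$$(y^{q-1})'\le-(q-1)\int\rho_t^{q+1}\le-(q-1)y^q.$$
Thus $y'\le-y^2$ and $y\le1/t$. Letting $q\to\infty$ gives $\rho_t\le1/t$. Then \eqref{field} shows that the integral equation holds from $s=0$, and yields \eqref{disp}.

Let $\nu_n$ be the convolution of $\nu$ with a Gaussian of variance $1/n$. Picard iteration in $L^1\cap L^\infty$ solves \eqref{FP} from $\nu_n$. The solution is global because its $L^q$ norms do not increase, and it is radial if $\nu_n$ is. Its drift $u^n$ is bounded, so it is the marginal flow of a solution $(X^n,W^n)$.

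Since $|u_t^n|\le2t^{-2/3}$, the laws of $(X^n,W^n)$ are tight. Along a convergent subsequence, $\rho^n_t\to\rho_t$ weakly and $\rho_t^n\le1/t$. Hence $u_t^n\to u_t$ locally uniformly for each $t>0$. By dominated convergence, the limit is a solution.
\end{proof}

Let $\Gamma_t$ be the marginals of a radial solution from $\delta_0$. For $m\in(0,1]$ put
$$\Gamma_t^m(x):=m^{-2}\Gamma_{t/m^2}(x/m),\qquad U_t^m:=K*\Gamma_t^m.$$
Then $\Gamma^m$ solves \eqref{FP} from $m\delta_0$, and $\Gamma^m_t\le1/t$. We write $g\prec\Gamma_t^m$ if $g\ge0$ has mass $m$ and
$$\int_Eg\le\int_{B(0,r)}\Gamma_t^m\quad\text{whenever }|E|=|B(0,r)|.$$

\begin{lem}\label{fund}
The function $\Gamma_t^m$ is non-increasing in $r=|x|$, and $U_t^m(x)=k_t(r)x$ with $0\le k_t\le\frac1{3t}$. Moreover,
\begin{equation}\label{strain}
-\frac2{3t}I\le\nabla U_t^m\le\frac1{3t}I,\qquad|U_t^m(x)|\le\frac m{r^2},\qquad|\nabla U_t^m(x)|\le\frac m{r^3},
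\end{equation}
\begin{equation}\label{LY}
0\le-\partial_r\log\Gamma_t^m+|U_t^m|\le\frac r{2t}.
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{comp} gives $\Gamma_t^m\prec\Gamma_t^m$, which means that $\Gamma^m_t$ is non-increasing in $r$. Let $n(t,r):=\Gamma_t^m(B(0,r))$. By Newton's theorem $k_t=n/(4\pi r^3)$, so $3k_t$ is the average of $\Gamma_t^m$ over $B(0,r)$. Hence $0\le\Gamma_t^m\le3k_t\le1/t$. The eigenvalues of the symmetric matrix $\nabla U_t^m$ are $k_t$, $k_t$ and $\Gamma_t^m-2k_t\in[-2k_t,k_t]$. This proves \eqref{strain}.

For $\lambda\in(0,1]$, the function $g_t(x):=\lambda^3\Gamma^m_{\lambda^2t}(\lambda x)$ has mass $m$. It solves $\partial_tg=\Delta g-\div(gb)$ with $b_t(x):=\lambda U^m_{\lambda^2t}(\lambda x)$, and $\div b=g/\lambda\ge g$. By Lemma \ref{comp}, $n(\lambda^2t,\lambda r)\le n(t,r)$. Differentiating at $\lambda=1$ gives $2t\partial_tn+r\partial_rn\ge0$. Since
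$$\partial_rn=4\pi r^2\Gamma^m,\qquad\partial_tn=4\pi r^2\Gamma^m\big(\partial_r\log\Gamma^m-|U^m|\big),$$
we obtain \eqref{LY}.
\end{proof}

\begin{lem}\label{free}
Let $g\prec\Gamma_t^m$ have finite second moment. Then $\mathscr E(g)\le\mathscr E(\Gamma_t^m)$. For any $c\in\R^3$ and $h:=\Gamma_t^m(\cdot-c)$,
$$\int g\log\frac gh+\frac12\mathscr E(g-h)\le\frac1{4t}\Big(\int|x-c|^2g-\int|x|^2\Gamma_t^m\Big).$$
\end{lem}

\begin{proof}
We may take $c=0$. Let $g^*$ be the symmetric decreasing rearrangement of $g$. Riesz's rearrangement inequality and Newton's theorem give
$$\mathscr E(g)\le\mathscr E(g^*)=\int_0^\infty\frac{g^*(B(0,r))^2}{4\pi r^2}\,\d r\le\mathscr E(h).$$
Also $\int(g-\lambda)^+\le\int(h-\lambda)^+$ for all $\lambda>0$. As the masses agree, this implies $\int g\log g\le\int h\log h$. So $\mathscr H(g):=\int g\log g+\frac12\mathscr E(g)$ satisfies $\mathscr H(g)\le\mathscr H(h)$.

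Let $\psi:=-\log h-h*\frac1{4\pi|\cdot|}$. This function is radial, and $0\le\psi'(r)\le\frac r{2t}$ by \eqref{LY}. Put $Q(r):=(h-g)(B(0,r))\ge0$. Then
\begin{align*}
\int g\log\frac gh+\frac12\mathscr E(g-h)&=\mathscr H(g)-\mathscr H(h)+\int\psi\,(g-h)\\
&\le\int_0^\infty\psi'Q\,\d r\le\frac1{4t}\int_0^\infty2rQ\,\d r=\frac1{4t}\int|x|^2(g-h).\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
(1) By Lemma \ref{comp}, $\rho_t\prec\Gamma_t$, so $\rho_t\le\Gamma_t(0)$. By \eqref{LY}, $\Gamma_t(x)\ge\Gamma_t(0){\rm e}^{-|x|^2/4t}$, and integration gives $\Gamma_t(0)\le(4\pi t)^{-3/2}$. The rest is Lemma \ref{ex}.

(2) Take $x=0$ and assume $\W_2(\nu,\delta_0)<\infty$. Since $K$ is odd,
\begin{equation}\label{vir}
\int g\,K*g=0,\qquad2\int(y-c)\cdot(K*g)(y)\,g(y)\,\d y=\mathscr E(g)\quad\text{for all }c\in\R^3 .
\end{equation}
By It\^o's formula, $\frac{\d}{\d t}\int|y|^2\rho_t=6+\mathscr E(\rho_t)$, and the same holds for $\Gamma$. As $\mathscr E(\rho_t)\le\mathscr E(\Gamma_t)$, we get
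$$\int|y|^2(\rho_t-\Gamma_t)\le\W_2(\nu,\delta_0)^2 .$$
Lemma \ref{free} now gives \eqref{sharp} with $\Gamma_t$ in place of $P_t^*\delta_0$. For $\nu=\delta_0$ this shows $\rho_t=\Gamma_t$, and the marginals determine the law by Section 5.1.

For optimality take $\nu=\delta_z$. By \eqref{disp}, $\log\int{\rm e}^{\xi\cdot y}\Gamma_t(\d y)\le t|\xi|^2+6|\xi|t^{1/3}$. The variational formula for the entropy, with $\xi=z/2t$, gives
$$\Ent(\Gamma_t(\cdot-z)|\Gamma_t)\ge\frac{|z|^2}{4t}-3|z|t^{-2/3}.$$
Now let $|z|\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

By \eqref{strain}, the field of one charge stretches distances by at most $(t/s)^{1/3}$ between times $s$ and $t$. We will show that the distance between any two solutions from $\gamma$ obeys the same bound up to a constant, and that it is $o(s^{1/3})$ at time $s$.

Decreasing the exponents in {\bf(A)}, we may assume
$$\frac52<\beta<3,\qquad1<\alpha<\frac65\land\frac{2(\beta-1)}3 .$$
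Below, the constants in $\lesssim$ and the small time $t_0\in(0,1)$ depend only on $(\Lambda,\alpha,\beta)$. The letter $\kappa\in(0,\frac14)$ denotes an exponent which depends only on $(\alpha,\beta)$ and may decrease from line to line.

Call an atom of $\gamma$ \emph{heavy} at time $t$ if its mass exceeds $t^{\alpha/2}$. Let $\mathscr A_t=\{x_i\}$ be the finite set of heavy atoms, with masses $m_i$. Define
$$\sigma_t:=\gamma-\sum_im_i\delta_{x_i},\qquad\gamma_t:=\sigma_t+\sum_i\Gamma_t^{m_i}(\cdot-x_i),\qquad U_t:=\sum_iU_t^{m_i}(\cdot-x_i).$$

\begin{prp}\label{key}
Let $0<t\le t_0$ and $\W_2(\nu,\gamma)\le t$. Every solution with initial distribution $\nu$ satisfies
\begin{equation}\label{K}
\|u_t-U_t\|_\infty\lesssim t^{\kappa-1/2},\qquad\W_2(\rho_t,\gamma_t)\lesssim t^{1/3+\kappa}.
\end{equation}
\end{prp}

\begin{proof}
Fix $t$, write $\mathscr A:=\mathscr A_t$, and let $s$ range over $(0,t]$. Choose $\eta\in(0,\frac1{10})$ with $\alpha(\frac12-\eta)>\frac12$, and set
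$$\ell_0:=t^{1/2-\eta},\qquad R:=t^{1/3},\qquad\delta:=t^{6/25}.$$
Then $\sqrt t\le\ell_0\le R$, and $100R\le\delta$ for small $t_0$.

\medskip
(a) \emph{Preparations.} Two heavy atoms at distance $r$ satisfy $t^{\alpha/2}\le\Lambda r^\beta$ by $(A_2)$. Since $\frac\alpha{2\beta}<\frac6{25}$, heavy atoms are more than $\delta$ apart for small $t_0$. We also have
\begin{align}
&\sigma_t(B(x,r))\le\Lambda r^\alpha+t^{\alpha/2}\lesssim r^\alpha,&&r\ge\sqrt t,\label{m1}\\
&\gamma(B(x_i,r)\setminus\{x_i\})\le\Lambda r^\beta,&&r\le\delta,\label{m2}\\
&m_i\,\gamma(B(x_i,r)\setminus\{x_i\})\le\Lambda r^\beta,&&r>0.\label{m3}
\end{align}
The first bound follows from $(A_1)$. The second holds because $x_i$ is the heaviest atom of that ball. For the third, either $x_i$ is a heaviest atom of the ball, or $m_i\le\ex_\gamma(B(x_i,r))$.

Enlarging the probability space, we find an $\mathscr F_0$-measurable $Y$ with law $\gamma$ and $\E|X_0-Y|^2\le t^2$. Let
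$$G:=\Big\{|X_0-Y|\le\sqrt t,\ \sup_{s\le t}\sqrt2\,|W_s|\le\ell_0\Big\},\qquad D:=\sup_{s\le t}|X_s-Y|.$$
Chebyshev's inequality, Gaussian tail bounds and \eqref{disp} give
\begin{equation}\label{G}
D\le8R\ \text{ on }G,\qquad\P(G^c)\lesssim t,\qquad\E[D^2;G^c]\lesssim R^2t,\qquad\E[D;G^c]\lesssim Rt.
\end{equation}
For an event $A$ put $\rho_s^A:=\P(X_s\in\cdot\,,A)$ and $u_s^A:=K*\rho_s^A$. Since $\rho_s^A\le1/s$, the bound \eqref{field} applies to $\rho_s^A$.

\medskip
(b) \emph{The field of the remaining charge.} Let $H:=G\cap\{Y\in\mathscr A\}$ and $V_s:=\||K|*\rho_s^{H^c}\|_\infty$. We claim that
\begin{equation}\label{V}
\delta^{-2}+V_s\lesssim t^{1/6+\kappa}s^{-2/3},\qquad\ell:=\ell_0+\int_0^tV_s\,\d s\lesssim\ell_0 .
\end{equation}
Note that $\ell<\infty$ by \eqref{field}, and that $\delta^{-2}\le t^{14/75}s^{-2/3}$ with $\frac{14}{75}>\frac16$. Split $H^c$ into $G^c$ and
$$S:=G\cap\{0<{\rm dist}(Y,\mathscr A)\le17R\},\qquad F:=G\cap\{{\rm dist}(Y,\mathscr A)>17R\}.$$

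By \eqref{field}, $G^c$ contributes $\lesssim t^{1/3}s^{-2/3}$ to $V_s$. The measure $\rho_s^S$ consists of pieces supported in the balls $B(x_i,25R)$, each of mass $\lesssim R^\beta$ by \eqref{m2}. All these balls but one are at distance at least $\delta/4$ from any given point. So $S$ contributes $\lesssim R^{\beta/3}s^{-2/3}+\delta^{-2}\lesssim t^{14/75}s^{-2/3}$.

On $F$, the point $X_s$ is at distance at least $R$ from the support of $\rho_s^H$. On $\{|x|\ge R\}$, the kernel $K$ has Lipschitz constant $\lesssim R^{-3}=1/t$. Let $X,X'$ be two sample paths from $F$, with labels $Y,Y'$. Writing $u=u^H+u^{H^c}$, we get
$$|X_\tau-X_\tau'|\le|X_s-X_s'|+4\ell+\frac Ct\int_\tau^s|X_r-X_r'|\,\d r,\qquad0\le\tau\le s.$$
Gronwall's lemma gives $|Y-Y'|\lesssim|X_s-X_s'|+\ell$. Hence the labels of the paths in $F\cap\{X_s\in B(x,r)\}$ lie in a single ball of radius $\lesssim r+\ell$. By \eqref{m1}, $\rho_s^F(B(x,r))\lesssim(r+\ell)^\alpha$.

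Use \eqref{field} on $B(x,\ell)$ and sum over dyadic shells outside it. Since $\ell\ge\sqrt t$ gives $t\,\ell^{\alpha-3}\le t^{(\alpha-1)/2}\le1$, we obtain
$$\||K|*\rho_s^F\|_\infty\lesssim\ell^{\alpha/3}s^{-2/3}+\ell^{\alpha-2}\lesssim\ell^{\alpha/3}s^{-2/3}.$$
Altogether $V_s\lesssim(t^{14/75}+\ell^{\alpha/3})s^{-2/3}$. Integrating in $s$,
$$\ell\lesssim\ell_0+\ell^{\alpha/3}t^{1/3}\le\ell_0+t^{(\alpha-1)/6}\ell .$$
For small $t_0$ the last term can be absorbed, so $\ell\lesssim\ell_0$. By the choice of $\eta$, this proves \eqref{V}.

\medskip
(c) \emph{The charge issued from a heavy atom.} Fix $i$ and write
$$m:=m_i>t^{3/5},\quad A:=\{Y=x_i\},\quad g_s:=\rho_s^A,\quad w_s:=u_s^{A^c},\quad c_s:=\E[X_s|A].$$
Since $A\in\mathscr F_0$ and $\div u=\rho\ge g$, Lemma \ref{comp} gives $g_s\prec\Gamma_s^m$.

By \eqref{vir}, $\dot c_s=\E[w_s(X_s)|A]$. We have $|w_s(X_s)|\lesssim\delta^{-2}+V_s$ on $A\cap G$, and $|w_s|\le2s^{-2/3}$ everywhere. Also $|c_0-x_i|\le t/\sqrt m$ and $\P(G^c|A)\lesssim t^{2/5}$. So \eqref{V} gives
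\begin{equation}\label{c}
\sup_{s\le t}|c_s-x_i|\lesssim t^{1/2+\kappa}.
\end{equation}

Let $Z_s:=\int|x-c_s|^2g_s-\int|x|^2\Gamma_s^m$, so that $Z_0\le t^2$. It\^o's formula, \eqref{vir} and Lemma \ref{free} yield
$$\dot Z_s=\mathscr E(g_s)-\mathscr E(\Gamma_s^m)+2J_s\le2J_s,\qquad J_s:=\E[(X_s-c_s)\cdot w_s(X_s);A].$$
Split $A^c$ into $S_2:=G\cap\{|Y-x_i|>32R\}$ and $S_1:=A^c\setminus S_2$. By \eqref{m2} and \eqref{G}, $\P(S_1)\lesssim R^\beta$. Since $\E[X_s-c_s;A]=0$,
$$J_s=\E\big[(X_s-c_s)\cdot\{u_s^{S_1}(X_s)+u_s^{S_2}(X_s)-u_s^{S_2}(x_i)\};A\big].$$
We bound three contributions.
\begin{itemize}
\item The event $A\cap G^c$ contributes $\lesssim Rt\,s^{-2/3}$, by \eqref{field}, \eqref{G} and \eqref{c}.
\item On $A\cap G$ we have $|X_s-c_s|\lesssim R$. There the term $u_s^{S_1}$ contributes
$$\lesssim R\int g_s\,|K|*\rho_s^{S_1}=R\int\rho_s^{S_1}\,|K|*g_s\lesssim R^{1+\beta}s^{-2/3}.$$
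\item On $S_2$, the point $X_s$ is at distance at least $|Y-x_i|/2$ from $B(x_i,8R)$. By \eqref{m3} and $\beta<3$,
$$m\sup_{B(x_i,8R)}|\nabla u_s^{S_2}|\lesssim m\int_{|y-x_i|>32R}\frac{\gamma(\d y)}{|y-x_i|^3}\lesssim R^{\beta-3}.$$
So on $A\cap G$ the terms $u_s^{S_2}$ contribute $\lesssim R^{\beta-1}$.
\end{itemize}
Integrating over $s\le t=R^3$ gives $Z_t\lesssim R^{\beta+2}$. With $h:=\Gamma_t^m(\cdot-c_t)$, Lemma \ref{free} implies
\begin{equation}\label{close}
\int g_t\log\frac{g_t}h+\frac12\mathscr E(g_t-h)\le\frac{Z_t}{4t}\lesssim t^{(\beta-1)/3}.
\end{equation}

\medskip
(d) \emph{The first estimate in \eqref{K}.} Let $v:=K*(g_t-h)$. The average of $K$ over balls of radius $r$ differs from $K$ by at most $|K|1_{B(0,r)}$. Since $|g_t-h|\le1/t$, it follows that $\|v\|_\infty\lesssim r/t+r^{-3/2}\|v\|_{L^2}$ for every $r>0$. Optimizing in $r$ and using \eqref{close},
$$\|v\|_\infty\lesssim\|v\|_{L^2}^{2/5}t^{-3/5}\lesssim t^{\frac{\beta-1}{15}-\frac35}\le t^{\kappa-1/2}.$$
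The last step uses $\beta>\frac52$. By \eqref{strain} and \eqref{c}, the same bound holds for $K*g_t-U_t^m(\cdot-x_i)$.

Given $x$, choose $x_i$ to be the nearest heavy atom. All the others are at distance at least $\delta/2$ from $x$, so
$$|w_t(x)|+\sum_{j\ne i}|U_t^{m_j}(x-x_j)|\lesssim\delta^{-2}+V_t\lesssim t^{\kappa-1/2}.$$
As $u_t=K*g_t+w_t$, the estimate follows. If $\mathscr A=\emptyset$, it is contained in \eqref{V}.

\medskip
(e) \emph{The second estimate in \eqref{K}.} Since $m>t^{\alpha/2}$ and $\frac{\beta-1}3>\frac\alpha2$, the right side of \eqref{close} is at most $mt^{4\kappa}$. Thus $Z_t\lesssim mt$, and Pinsker's inequality gives $\|g_t-h\|_{L^1}\lesssim mt^{2\kappa}$. By \eqref{disp} and scaling, $\int|x-c_t|^4h\lesssim mR^4$. Leaving the common part in place, we transport $g_t$ to $h$ at a quadratic cost of at most
$$2\int|x-c_t|^2|g_t-h|=2Z_t+4\int|x-c_t|^2(h-g_t)^+\lesssim mR^2t^{\kappa},$$
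by the Cauchy-Schwarz inequality. Moving the centre from $c_t$ to $x_i$ costs $\lesssim mt$ by \eqref{c}. The sum of these costs over $i$ is $\lesssim R^2t^\kappa$.

It remains to bound $\E[|X_t-Y|^2;Y\notin\mathscr A]$. The event $G^c$ contributes $\lesssim R^2t$. There are at most $t^{-3/5}$ heavy atoms, so \eqref{m2} gives
$$\P\big(0<{\rm dist}(Y,\mathscr A)\le t^{3/10}\big)\lesssim t^{-3/5+3/4}.$$
On $G$, this event therefore contributes $\lesssim R^2t^{3/20}$. On the rest of $G\cap\{Y\notin\mathscr A\}$ we have $|u_s^H(X_s)|\lesssim t^{-3/5}$, and hence $|X_t-Y|\lesssim t^{2/5}+\ell\lesssim t^{2/5}$. This finishes the proof.
\end{proof}

The first estimate in \eqref{K} says that the error in the drift is small on the diffusive scale $\sqrt t$. This allows us to recover the constant $\frac13$ of \eqref{strain} for every solution.

\begin{lem}\label{grad}
Let $u,\bar u$ be the drifts of two solutions whose initial distributions are within $\W_2$-distance $\vv$ of $\gamma$. For $t\in(0,t_0]$ with $t\ge2\vv$,
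\begin{equation}\label{gr}
\nabla u_t\le\Big(\frac1{3t}+Ct^{\kappa-1}\Big)I,\qquad\|\nabla u_t\|_\infty\lesssim\frac1t,\qquad\|\nabla(u_t-\bar u_t)\|_\infty\lesssim t^{\kappa-1}.
\end{equation}
For $t\ge t_0$, every solution of \eqref{E} satisfies $\|\nabla u_t\|_\infty\lesssim t^{-7/6}$.
\end{lem}

\begin{proof}
Apply the first bound in \eqref{strain} to the nearest heavy atom, and the last bound to the others. This gives
$$\nabla U_t\le\Big(\frac1{3t}+Ct^{-18/25}\Big)I,\qquad\|\nabla U_t\|_\infty\lesssim\frac1t .$$
Proposition \ref{key} applies at all times in $[t/2,t]$. So Lemma \ref{hol} gives $[\nabla u_t]_{1/2}\lesssim t^{-5/4}$, where $[\cdot]_{1/2}$ is the H\"older seminorm. For a unit vector $z$ and $r:=t^{(1+\kappa)/2}$,
\begin{equation}\label{int}
\Big|\nabla_zu_t(x)-\frac{U_t(x+rz)-U_t(x)}r\Big|\le r^{1/2}[\nabla u_t]_{1/2}+\frac2r\|u_t-U_t\|_\infty\lesssim t^{\kappa/4-1}.
\end{equation}
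The same holds for $\bar u$, and \eqref{gr} follows.

By Theorem \ref{T1}(1), $\|u_t\|_\infty\lesssim\|\rho_t\|_\infty^{2/3}\lesssim1/t$. So Lemma \ref{hol} also applies for $t\ge t_0$. The first inequality in \eqref{int}, with $0$ in place of $U_t$ and $r=t^{1/6}$, gives the last assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(1) and (2)]
Fix a solution $\bar X$ from $\gamma$, with marginals $\bar\rho$ and drift $\bar u$. Consider any solution from $\nu$, with $\vv=\W_2(\nu,\gamma)<\infty$, and put $d_t:=\W_2(\rho_t,\bar\rho_t)$. By \eqref{disp},
\begin{equation}\label{triv}
d_t\le\vv+12t^{1/3}.
\end{equation}
Lemmas \ref{grad} and \ref{coup}(2) give $d_t\lesssim d_{t_0}$ for $t\ge t_0$. Together with Proposition \ref{key}, they also give
$$d_t\lesssim(t/s)^{1/3}d_s\lesssim s^\kappa,\qquad2\vv\le s\le t\le t_0,\ s>0.$$

If $\vv=0$, let $s\to0$. Then $\rho=\bar\rho$, which proves (1).

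If $0<2\vv\le t_0$, take $s=2\vv$, and use \eqref{triv} for $t\le2\vv$. If $2\vv>t_0$, use \eqref{triv} for $t\le t_0$. In both cases $\sup_{t>0}d_t\lesssim\vv^\kappa+\vv$. Finally, $\|\nabla\bar u_t\|_\infty\lesssim1/t$ for all $t>0$ by Lemma \ref{grad}. So Lemma \ref{coup}(3) yields \eqref{main} with $\theta=\kappa$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(3)]
Here constants may depend on $\gamma$. Let $\vv^2:=\sum_im_i|x_i-y_i|^2$. By (2), we may assume that $\vv$ is small. Then $\nu$ satisfies {\bf(A)} with constants independent of $\vv$. Decrease $t_0$ so that all atoms are heavy for $t\le t_0$. Let $X,\rho,u$ and $\bar X,\bar\rho,\bar u$ correspond to $\nu$ and $\gamma$ respectively. As in the previous proof, it suffices to show that $\W_2(\rho_t,\bar\rho_t)\lesssim\vv$ for $t\le t_0$.

Choose $r>0$ such that the balls $B(x_i,4r)$ are disjoint. Let $\chi$ be smooth, equal to $1$ on $B(0,2r)$ and supported in $B(0,3r)$. Put
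$$\varphi:=\sum_i\chi(\cdot-x_i)(y_i-x_i),\qquad\Phi(x):=x+\varphi(x).$$
Then $\|\varphi\|_{C^2}\lesssim\vv$, and $\Phi$ is a diffeomorphism. Let $X':=\Phi(\bar X)$, let $\rho'_t$ be its marginals, and put $u':=K*\rho'$.

By \eqref{disp}, the mass of $\bar\rho_t$ outside $O:=\bigcup_iB(x_i,r)$ is $O(t^k)$ for every $k$. So by \eqref{field}, $\bar u_t$ is bounded on the support of $\nabla\varphi$, uniformly in $t\le t_0$. Moreover,
$$|K(\Phi(x)-\Phi(y))-K(x-y)|\lesssim\vv|x-y|^{-2},$$
and the left side vanishes when $y\in O$ and $|x-y|\le r$. Hence $\|u_t'\circ\Phi-\bar u_t\|_\infty\lesssim\vv$, and It\^o's formula gives
$$\d X_t'=\{u_t'(X_t')+O(\vv)\}\,\d t+\sqrt2\,\{I+O(\vv)\}\,\d W_t.$$

On $B(x_i,2r)$ the map $\Phi$ is the translation by $y_i-x_i$. Outside $B(0,r)$, the field $U_t^{m_i}$ is bounded and $\Gamma_t^{m_i}$ has mass $O(t^k)$. So Proposition \ref{key}, applied once to $\gamma$ and once to $\nu$, gives
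$$\|u_t-u_t'\|_\infty\lesssim t^{\kappa-1/2},\qquad\W_2(\rho_t,\rho_t')\lesssim t^{1/3+\kappa}.$$
By Lemma \ref{hol}, $[\rho_t]_{1/2}+[\rho_t']_{1/2}\lesssim t^{-5/4}$. Schauder's estimate and the interpolation \eqref{int} then give $\|\nabla(u_t-u_t')\|_\infty\lesssim t^{\kappa-1}$.

Couple $X_s$ and $X_s'$ optimally, and drive both by the same Brownian motion after time $s$. By \eqref{gr} and Lemma \ref{coup}(1), $f(t):=\E|X_t-X_t'|^2$ satisfies
$$f'(t)\le\Big(\frac2{3t}+Ct^{\kappa-1}\Big)f(t)+C\vv^2.$$
Thus $f(t)\lesssim s^{2\kappa}+\vv^2\int_s^t(t/\tau)^{2/3}\,\d\tau$. Letting $s\to0$ gives $\W_2(\rho_t,\rho_t')\lesssim\vv$. Since $\W_2(\rho_t',\bar\rho_t)\le\|\varphi\|_\infty$, we are done.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(4)]
Let $x$ be an atom of $\gamma$ with mass $m$. Put $A:=\{X_0=x\}$ and $\xi_t:=X_t-x-\sqrt2\,W_t$. Almost surely on $A$, for small $t$ we have $|\xi_t|\le6t^{1/3}$, $|W_t|\le t^{2/5}$ and $x\in\mathscr A_t$. The other heavy atoms contribute $O(t^{-12/25})$ to $U_t(X_t)$. So Proposition \ref{key} and Lemma \ref{fund} give
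$$\dot\xi_t=U_t^m(X_t-x)+O(t^{-1/2})=k_t\xi_t+O(t^{-3/5}),\qquad0\le k_t\le\frac1{3t}.$$
Hence $\frac{\d}{\d t}(t^{-1/3}|\xi_t|)\le Ct^{-14/15}$, which is integrable at $0$. Therefore
$$\zeta:=\lim_{t\to0}t^{-1/3}|X_t-x|\in[0,6]$$
exists almost surely on $A$.

If the solution were strong, Blumenthal's zero-one law would make $\zeta$ almost surely constant on $A$. Since $\rho_t\le1/t$, for every $\eta\in(0,1)$ we would then have
$$m\le\liminf_{t\to0}\P\big(\big||X_t-x|-\zeta t^{1/3}\big|\le\eta t^{1/3}\big)\le C\eta .$$
This is impossible.
\end{proof}

\section{Fokker-Planck equations with expanding drifts}

\subsection{Regularity and comparison of concentrations}

Call a function $g$ on $(0,\infty)\times\R^3$ \emph{regular} if it is smooth and positive, and if $g_t$ and all its derivatives are bounded in $L^1\cap L^\infty$, locally uniformly in $t>0$.

The drift of a solution is bounded on compact subintervals of $(0,\infty)$. So Gaussian heat kernel bounds and the standard parabolic bootstrap show that $\rho$ is regular, and that all derivatives of $u$ are bounded on such intervals. In the same way, for $A\in\mathscr F_0$ with $\P(A)>0$, the density $g_t$ of $\P(X_t\in\cdot\,,A)$ is regular and solves $\partial_tg=\Delta g-\div(gu)$.

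In particular, two solutions with the same marginals solve the same SDE with Lipschitz drift on each $[s,T]$ with $s>0$. By continuity at $t=0$, they have the same law.

\begin{lem}\label{comp}
Let $g$ be a regular solution of $\partial_tg=\Delta g-\div(gb)$ with mass $m\le1$, where $b$ is smooth and $\div b\ge g$. Then $g_t\prec\Gamma_t^m$ for all $t>0$.
\end{lem}

\begin{proof}
Let $M(t,v):=\sup_{|E|=v}\int_Eg_t$, which is continuous, and concave in $v$. Let $N(t,v)$ be the integral of $\Gamma_t^m$ over the centred ball of volume $v$, and let $p(v):=(36\pi v^2)^{1/3}$ be the perimeter of this ball. By \eqref{FP} and Newton's theorem,
$$\partial_tN=p^2\partial_v^2N-N\partial_vN.$$

Fix $\tau,\eta,T>0$. We have $M(\tau,v)\le m\land(v\|g_\tau\|_\infty)$, and $\Gamma^m_{\tau'}\to m\delta_0$ as $\tau'\to0$. So $M(\tau,\cdot)\le N(\tau',\cdot)+\eta$ for all small $\tau'>0$. We claim that
$$M(\tau+t,v)-N(\tau'+t,v)-\eta t\le\eta\quad\text{on }[0,T]\times[0,\infty).$$
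The lemma follows by letting $\tau'$, $\eta$ and $\tau$ tend to $0$, in this order.

Suppose the claim fails. Since $N\to m$ uniformly as $v\to\infty$, the left side has a positive maximum at some $(t_1,v_1)$ with $t_1,v_1>0$. From now on, $g$ and $M$ are evaluated at time $\tau+t_1$, and $N$ at time $\tau'+t_1$.

The number $\lambda:=\partial_vN(v_1)>0$ is a supergradient of $M$ at $v_1$. Hence there is a bounded set $E$ with
$$\{g>\lambda\}\subset E\subset\{g\ge\lambda\},\qquad|E|=v_1,\qquad\int_Eg=M(v_1)>N(v_1).$$
Maximality in the time variable gives
\begin{equation}\label{con}
\int_E\partial_tg\ge\partial_tN(v_1)+\eta.
\end{equation}
Both $\nabla g$ and $\Delta g$ vanish almost everywhere on $\{g=\lambda\}$. So
$$\int_E\div(gb)=\int b\cdot\nabla(g-\lambda)^++\int_Eg\,\div b=\lambda\int_E\div b\ge\lambda N(v_1),$$
$$-\int_E\Delta g=\lim_{h\downarrow0}\frac1h\int_{\{\lambda<g<\lambda+h\}}|\nabla g|^2\ge0.$$
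To contradict \eqref{con}, it remains to show that $\int_E\Delta g\le p(v_1)^2\partial_v^2N(v_1)$. This is clear if $\partial_v^2N(v_1)\ge0$.

Otherwise take $0<q<-\partial_v^2N(v_1)$. By maximality in $v$, near $v_1$ we have
$$M(v)\le M(v_1)+\lambda(v-v_1)-\frac q2(v-v_1)^2.$$
Since $M$ is concave, for small $h>0$ this gives
$$\int(g-\lambda-h)^+=\max_v\{M(v)-(\lambda+h)v\}\le\int(g-\lambda)^+-hv_1+\frac{h^2}{2q}.$$
In terms of $\omega(h):=v_1-|\{g>\lambda+h\}|\ge0$, this reads $\int_0^h\omega\le\frac{h^2}{2q}$. So $\omega(h)\le h/q$ along a sequence $h\downarrow0$. The coarea formula, the isoperimetric inequality and the Cauchy-Schwarz inequality give
$$h^2p(v_1-\omega(h))^2\le\Big(\int_{\{\lambda<g<\lambda+h\}}|\nabla g|\Big)^2\le\omega(h)\int_{\{\lambda<g<\lambda+h\}}|\nabla g|^2.$$
Along the sequence we obtain $-\int_E\Delta g\ge q\,p(v_1)^2$. Now let $q\uparrow-\partial_v^2N(v_1)$.
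\end{proof}

\subsection{A H\"older estimate in a moving frame}

\begin{lem}\label{hol}
Suppose a solution satisfies $|u_s(x)-u_s(y)|\le Lt^{-1/2}$ whenever $s\in[t/2,t]$ and $|x-y|\le2\sqrt t$. Then
$$[\rho_t]_{1/2}+[\nabla u_t]_{1/2}\le C(L)\,t^{-5/4}.$$
\end{lem}

\begin{proof}
Fix $x$, and let $\dot z_s=u_s(z_s)$ with $z_t=x$. On $[\frac12,1]\times B(0,2)$ define
$$\hat\rho_s(y):=t\rho_{ts}(z_{ts}+\sqrt t\,y),\qquad\hat u_s(y):=\sqrt t\,\{u_{ts}(z_{ts}+\sqrt t\,y)-u_{ts}(z_{ts})\}.$$
Then $\partial_s\hat\rho-\Delta\hat\rho=-\div(\hat\rho\hat u)$, with $0\le\hat\rho\le2$ and $|\hat u|\le L$. The interior estimate for the heat equation bounds the $\frac12$-H\"older seminorm of $\hat\rho_1$ on $B(0,1)$ by $C(L)$. For points more than $\sqrt t$ apart, we use $\rho_t\le1/t$. This bounds $[\rho_t]_{1/2}$. Schauder's estimate gives $[\nabla u_t]_{1/2}\le C[\rho_t]_{1/2}$.
\end{proof}

\subsection{Comparing two solutions}

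We use Loeper's inequality \cite{L}: for bounded probability densities $\mu$ and $\mu'$,
\begin{equation}\label{Lo}
\mathscr E(\mu-\mu')\le(\|\mu\|_\infty\lor\|\mu'\|_\infty)\,\W_2(\mu,\mu')^2.
\end{equation}
No moment condition is needed, as one sees by restricting a coupling to compact sets.

\begin{lem}\label{coup}
Let $\rho,u$ and $\bar\rho,\bar u$ belong to two solutions, and let $d_t:=\W_2(\rho_t,\bar\rho_t)$.
\begin{enumerate}
\item[$(1)$] If $\xi,\xi'$ have bounded densities $\mu,\mu'$, $\E|\xi-\xi'|^2<\infty$, and $v:=K*(\mu-\mu')$, then
$$\E[(\xi-\xi')\cdot v(\xi)]\le\tfrac12\|\nabla v\|_\infty\E|\xi-\xi'|^2.$$
\item[$(2)$] If $0<s\le t$ and $\nabla\bar u_r\le\lambda_rI$ on $[s,t]$, then
$$d_t\le d_s\exp\int_s^t\big(\lambda_r+\|\nabla(u_r-\bar u_r)\|_\infty\big)\d r.$$
\item[$(3)$] If $\|\nabla\bar u_s\|_\infty\le L/t$ on $[t/2,t]$, then
$$\Ent(\rho_t|\bar\rho_t)\le\frac{C(L)}t\sup_{s\in[t/2,t]}d_s^2.$$
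\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $v=-\nabla\phi$ with $\phi:=(\mu-\mu')*\frac1{4\pi|\cdot|}$. By Taylor's formula,
$$(\xi-\xi')\cdot v(\xi)\le\phi(\xi')-\phi(\xi)+\tfrac12\|\nabla v\|_\infty|\xi-\xi'|^2.$$
It remains to note that $\E[\phi(\xi')-\phi(\xi)]=-\mathscr E(\mu-\mu')\le0$.

(2) Couple optimally at time $s$, and solve both SDEs, whose drifts are Lipschitz on $[s,t]$, with the same Brownian motion. Write
$$u(X)-\bar u(\bar X)=\{\bar u(X)-\bar u(\bar X)\}+(u-\bar u)(X).$$
Then apply (1) and Gronwall's lemma to $\E|X_r-\bar X_r|^2$.

(3) Let $(X_{t/2},X_{t/2}+\xi)$ be an optimal coupling of $\rho_{t/2}$ and $\bar\rho_{t/2}$, independent of the later noise. The process $Y_s:=X_s+\frac{2(t-s)}t\xi$ has law $\bar\rho_{t/2}$ at time $t/2$ and law $\rho_t$ at time $t$. It solves
$$\d Y_s=\{\bar u_s(Y_s)+a_s\}\,\d s+\sqrt2\,\d W_s,\qquad|a_s|\le|u_s-\bar u_s|(X_s)+\frac{L+2}t|\xi|.$$
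Girsanov's theorem gives $\Ent(\rho_t|\bar\rho_t)\le\frac14\int_{t/2}^t\E|a_s|^2\,\d s$. Since $\rho_s,\bar\rho_s\le1/s$, \eqref{Lo} gives
$$\E|u_s-\bar u_s|^2(X_s)\le s^{-1}\mathscr E(\rho_s-\bar\rho_s)\le s^{-2}d_s^2 .$$
As $\E|\xi|^2=d_{t/2}^2$, the assertion follows.
\end{proof}

\end{document}
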